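\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Band edge mass of wurtzite GaN: how much of the polaron correction can be screened?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the polaron contribution to the cyclotron mass of an interacting quasi-two-dimensional electron gas. They hold to first order in the Fr\"ohlich constant $\alpha$, to all orders in the Coulomb interaction, and for any confining potential. No screening model is used. For AlGaN/GaN with $\alpha=0.49$ and $n=10^{12}$\,cm$^{-2}$, the density alone forces a mass enhancement of at least 2.6\%. The bound rises to 4.8\% if the pair correlation function stays below 1.1, and it tends to the bulk value $\alpha/6$ as $n\to0$. The reported band edge mass of $(0.208\pm0.002)m_e$, obtained with a correction below 1\%, is therefore a dressed mass. With the same data and non-parabolicity, the two bounds limit the bare mass to at most $0.203m_e$ and $0.199m_e$.
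\end{abstract}
\pacs{71.38.Fp, 76.40.+b, 73.40.-c}
\maketitle

The bare conduction band mass of wurtzite GaN, $m_b$, is less well known than the cyclotron resonance (CR) masses $m^*$ from which it is deduced. Drechsler \textit{et al.} obtained $0.20m_e$ in bulk material \cite{Drechsler}. A recent terahertz optical Hall study gives an electron mass of $(0.18\pm0.02)m_e$ at 38\,K \cite{Armak}, and $G_0W_0$ theory gives $0.209m_e$ in the basal plane \cite{Rinke}. From CR in eleven AlGaN/GaN structures, Syed \textit{et al.} reported $(0.208\pm0.002)m_e$ and a non-parabolicity (NP) 2.5 times the two-band value \cite{Syed}. Such an analysis depends on the polaron correction. Syed \textit{et al.} put it below 1\% using static Thomas-Fermi screening, whereas Knap \textit{et al.} had estimated 10\% without screening \cite{Knap}.

Static screening is known to be too strong \cite{Stopa}. The better treatments use an approximate structure factor of the electron gas \cite{LDB,Tempere,Casteels}, taken from the random phase approximation \cite{Wu}, from static local fields \cite{Costa}, or from time-dependent Hartree-Fock theory \cite{Hameeuw}. Their errors are not controlled, and the GaN samples are strongly interacting, with $r_s$ up to about 4.

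Here we bound the polaron correction without approximating the structure factor. To first order in NP and in $\alpha$,
\begin{equation}
m^*=m_b\,(1+2KE/E_g+\lambda). \label{mass}
\end{equation}
In this expression $K$ is the NP coefficient of Ref.~\cite{Syed}, $E_g$ is the gap, $E$ is a kinetic energy defined below, and $\lambda$ is the polaron term. Let $n$ be the sheet density, $q_0^2=2m_b\omega_{LO}/\hbar$ and $\eta=n/q_0^2$. Our first result is
\begin{equation}
\lambda\ge\frac{\alpha}{6}\Phi_1,\qquad
\Phi_1=\frac{8}{\pi}\,\frac{x^4}{[(x^2y)^{1/3}+0.556\,\kappa^{11/3}]^3}, \label{b1}
\end{equation}
where $x=\kappa^2-6\pi\eta$, $y=1.88(\kappa+8\pi\eta/\kappa)$, and $\kappa>\sqrt{6\pi\eta}$ is arbitrary. The second uses one more number, the peak height $g$ of the pair correlation function. For any $\kappa>0$ and $0<c\le1$ we find $\lambda\ge(\alpha/6)\Phi_2$, with
\begin{align}
\Phi_2={}&c^3\kappa^3\left[4-\tfrac32c(1+\kappa^2)\right]\nonumber\\
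&-24\pi g\eta\,c^3\kappa\,(0.623-0.370c). \label{b2}
\end{align}
For $c=\kappa=1$ this gives $\lambda\ge(\alpha/6)(1-19.1g\eta)$. The third needs no information on $g$: for $2\pi\eta\le1$,
\begin{equation}
\lambda\ge\frac{\alpha}{6}\left(1-C\sqrt{\eta}\right), \label{b3}
\end{equation}
where $C$ is an absolute constant. To our knowledge these are the first bounds on the polaron mass of an interacting electron layer that do not require its structure factor. We derive them and then apply them to the published data. No new measurements are reported.

We consider $N$ electrons at zero temperature in a cell that is periodic in the plane, and let the cell grow at fixed $n$. The unperturbed Hamiltonian $H_0$ contains a parabolic band, a perpendicular magnetic field, an arbitrary confining potential $V(z)$, and the full three-dimensional Coulomb interaction. All subbands are kept, and there is no disorder. We measure energies in $\hbar\omega_{LO}$ and lengths in $1/q_0$. The kinetic energy of electron $j$ is then $\varepsilon_j=\boldsymbol\pi_j^2$, with $\boldsymbol\pi_j$ the kinetic momentum. We assume $\omega_c<1$, which holds by a wide margin at 30\,T.

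There are two perturbations. NP adds $H_1=-(K/E_g)\sum_j\varepsilon_j^2$. Bulk LO phonons of wave vector $\mathbf Q=(\mathbf q,q_z)$ couple to $\rho_{\mathbf Q}=\sum_je^{i\mathbf Q\cdot\mathbf r_j}$, with squared amplitude $4\pi\alpha/Q^2$ divided by the volume. Modes with $\mathbf q=0$ do not act on the in-plane motion, and all $\mathbf Q$ integrals omit them. We write $\sin\theta=q/Q$.

We first derive Eq.~(\ref{mass}). Let $a_j=(\pi_{jx}-i\pi_{jy})/\sqrt{\omega_c}$ and $A=N^{-1/2}\sum_ja_j$. By Kohn's theorem \cite{Kohn}, $[A,A^\dagger]=1$ and $[H_0,A^\dagger]=\omega_cA^\dagger$. The exact ground state obeys $A|0\rangle=0$, and CR is the transition to $|1\rangle=A^\dagger|0\rangle$. NP shifts this line \cite{degNote} by $\langle0|[A,[H_1,A^\dagger]]|0\rangle$. Splitting $\varepsilon=\varepsilon_\parallel+\varepsilon_z$, with $\varepsilon_\parallel=\omega_c(a^\dagger a+\frac12)$, we have
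\[
[a,[\varepsilon^2,a^\dagger]]=\omega_c(4\varepsilon_\parallel+2\varepsilon_z).
\]
This gives the second term of Eq.~(\ref{mass}), with $E=\langle2\varepsilon_\parallel+\varepsilon_z\rangle$ per electron in the interacting ground state. For independent electrons in one subband at low field, $E$ is the Fermi energy plus the kinetic energy of confinement, as in Ref.~\cite{Syed}. The combined effect of NP and interactions on CR was studied earlier in Ref.~\cite{MacDonald}.

The phonons lower the ground state energy by
\begin{equation}
N\int\!\frac{d^3Q}{(2\pi)^3}\frac{4\pi\alpha}{Q^2}\int\! d\omega\,\frac{S(\mathbf Q,\omega)}{1+\omega}, \label{shift}
\end{equation}
where $S=N^{-1}\sum_k|\langle k|\rho_{\mathbf Q}|0\rangle|^2\delta(\omega-E_k+E_0)$ is the exact dynamic structure factor of $H_0$. The same formula holds for $|1\rangle$, with its own structure factor $S_1$.

To relate the two, set $\beta=(q_x-iq_y)/\sqrt{N\omega_c}$. Then $[A,\rho_{\mathbf Q}]=\beta\rho_{\mathbf Q}$ and $[A^\dagger,\rho_{\mathbf Q}]=\beta^*\rho_{\mathbf Q}$. Hence $\rho_{\mathbf Q}$ is the displacement operator $D(\beta)=\exp(\beta A^\dagger-\beta^*A)$ times an operator that commutes with $A$ and $A^\dagger$. Up to a phase, the oscillator part of $\rho_{\mathbf Q}^\dagger(t)\rho_{\mathbf Q}(0)$ is $D(\xi)$ with $\xi=\beta(1-e^{i\omega_ct})$. Its expectation value in $|1\rangle$ is $1-|\xi|^2$ times that in $|0\rangle$, so
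\[
S_1(\omega)-S(\omega)=|\beta|^2[S(\omega-\omega_c)+S(\omega+\omega_c)-2S(\omega)].
\]
Inserted in Eq.~(\ref{shift}), this shifts the line by $-\lambda\omega_c$, where
\begin{equation}
\lambda=8\pi\alpha\int\!\frac{d^3Q}{(2\pi)^3}\int_0^\infty\!\!
\frac{\sin^2\theta\;S(\mathbf Q,\omega)\,d\omega}{(1+\omega)[(1+\omega)^2-\omega_c^2]}. \label{lambda}
\end{equation}
Expressions of this form are known from memory function and sum rule treatments \cite{Wu,Tempere}. The derivation shows that Eq.~(\ref{lambda}) is exact in the Coulomb interaction.

Let $\{F\}$ denote the integral of $F(Q,\omega)$ against the positive measure $\sin^2\theta\,S\,d\omega\,d^3Q/(2\pi)^3$. Dropping $\omega_c^2$ can only decrease Eq.~(\ref{lambda}), so
\begin{equation}
\lambda\ge8\pi\alpha I,\qquad I=\{(1+\omega)^{-3}\}. \label{I}
\end{equation}
A free electron has $S=\delta(\omega-Q^2)$, which gives $I=1/48\pi$ and $\lambda=\alpha/6$.

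We use three exact properties of $S$. The first is the $f$-sum rule, $\int\omega S\,d\omega=Q^2$. It holds in a magnetic field after averaging over $\pm\mathbf Q$, and all our weights are even in $\mathbf Q$.

The second relates $S(\mathbf Q)=\int S\,d\omega$ to the electron positions. For a kernel $f(\mathbf r)$ with Fourier transform $\tilde f$, define
\begin{align*}
X[f]&=\int\!\frac{d^3Q}{(2\pi)^3}\,\tilde f(\mathbf Q)S(\mathbf Q),\\
\Sigma[f]&=\frac1N\Big\langle\sum_{i\ne j}f(\mathbf r_i-\mathbf r_j)\Big\rangle.
\end{align*}
Write $\mathbf r=(\mathbf R,z)$ and $\bar f(z)=\int f\,d^2R$. Expanding $\rho_{\mathbf Q}^\dagger\rho_{\mathbf Q}$ gives
\begin{equation}
X[f]=f(0)+\Sigma[f]-\eta\langle\bar f(z_i-z_j)\rangle. \label{pair}
\end{equation}
The last term is averaged over all pairs and removes the $\mathbf q=0$ component.

The third limits the clustering of electrons. Their Coulomb energy has three parts: the Hartree energy of the mean density profile, the non-negative energy of the $\mathbf q=0$ fluctuations about that profile, and the $\mathbf q\ne0$ part $U$. Lieb's variational principle \cite{Lieb} states that, for a repulsive interaction, the ground state energy cannot exceed the Hartree-Fock functional of any one-body density matrix $0\le\gamma\le1$ of trace $N$. We choose the $\gamma$ of the exact ground state, averaged over in-plane translations. The one-body and Hartree terms then cancel between the two sides. The exchange term is negative, so $U\le0$.

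Now split $v=1/r$ as $v_s+\Delta$, with $\tilde v_s\ge0$ and $\Delta\ge0$. Applying Eq.~(\ref{pair}) to $\Delta$, the condition $U\le0$ becomes
\begin{equation}
X[v_s]+\Sigma[\Delta]\le v_s(0)+\eta\max_z\bar\Delta(z). \label{coul}
\end{equation}
Both terms on the left are non-negative, so each obeys the bound separately. The strength of the interaction has dropped out. The splitting is Onsager's device \cite{Onsager}. The use of test functions of definite sign in real or Fourier space is borrowed from linear programming bounds on energies \cite{Cohn}.

To prove Eq.~(\ref{b1}), take $u^3=e^{-Q^2/\kappa^2}/Q$. H\"older's inequality gives $\{u^3\}^4\le I\,\{u^4(1+\omega)\}^3$ and $\{u^4\}\le\{u^3\}^{2/3}\{u^6\}^{1/3}$. Therefore
\begin{equation}
I\ge\frac{\{u^3\}^4}{\left[\{u^3\}^{2/3}\{u^6\}^{1/3}+\{u^4\omega\}\right]^3}. \label{holder}
\end{equation}
The right side increases with $\{u^3\}$ and decreases with $\{u^6\}$ and $\{u^4\omega\}$. Each of the three properties controls one of these quantities. The $f$-sum rule gives
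\[
6\pi^2\{u^4\omega\}=\Gamma(\tfrac{11}{6})\left(\tfrac34\kappa^2\right)^{11/6}\le0.556\,\kappa^{11/3}.
\]

Next, $\{u^3\}=X[p]$ with $\tilde p=e^{-Q^2/\kappa^2}q^2/Q^3$. The function $q^2/Q^3$ is the Fourier transform of $z^2/(\pi^2r^4)$, since both equal $q|z|K_1(q|z|)/\pi$ in the mixed $(\mathbf q,z)$ representation. This kernel is non-negative and has integral $1/\pi$ over every plane of constant $z\neq0$. Convolution with a normalized Gaussian preserves both features. Thus $\Sigma[p]\ge0$, $\bar p=1/\pi$ and $p(0)=\kappa^2/6\pi^2$, and Eq.~(\ref{pair}) gives
\[
6\pi^2\{u^3\}\ge\kappa^2-6\pi\eta=x.
\]

Finally, take $v_s=\mathrm{erf}(kr/2)/r$ with $k=\kappa/\sqrt2$, so that $\tilde v_s=4\pi u^6$. Here $v_s(0)=k/\sqrt\pi$ and $\bar\Delta\le4\sqrt\pi/k$. Since $\sin^2\theta\le1$, we have $\{u^6\}\le X[v_s]/4\pi$, and Eq.~(\ref{coul}) gives
\[
6\pi^2\{u^6\}\le\frac{3\sqrt\pi}{2\sqrt2}\left(\kappa+\frac{8\pi\eta}{\kappa}\right)\le y.
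\]
Substituting the three estimates in Eqs.~(\ref{holder}) and (\ref{I}) proves Eq.~(\ref{b1}).

This bound allows far more clustering than occurs in an electron liquid, and Eq.~(\ref{b2}) takes advantage of the difference. Let $P(R,z)$ be the mean density of other electrons at displacement $(\mathbf R,z)$ from a given electron, averaged over the direction of $\mathbf R$. We define
\begin{equation}
g=\eta^{-1}\int dz\,\sup_RP(R,z). \label{g}
\end{equation}
For a liquid in one subband, $g$ is the maximum of the usual pair correlation function. In the uniform Hartree-Fock state $g=1$.

By the inequality of arithmetic and geometric means, $(1+\omega)^{-3}\ge4u^3-3u^4(1+\omega)$ for any $u\ge0$. We now choose $u=c/(1+Q^2/\kappa^2)$ and $\tilde w=(4u^3-3u^4)\sin^2\theta$. We show below that $\bar w=0$. Equation~(\ref{pair}) and the $f$-sum rule then give
\begin{align}
I&\ge\frac{1}{3\pi^2}\int_0^\infty\!Q^2[4u^3-3u^4(1+Q^2)]\,dQ+\Sigma[w]\nonumber\\
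&=\frac{c^3\kappa^3}{48\pi}\left[4-\tfrac32c(1+\kappa^2)\right]+\Sigma[w]. \label{tangent}
\end{align}

It remains to bound the negative part of $w$. We have $w=-\nabla_R^2\phi$, where $-\nabla^2\phi$ is the spherical distribution with transform $4u^3-3u^4$. The inverse transforms of $(1+Q^2)^{-3}$ and $(1+Q^2)^{-4}$ are $e^{-r}(1+r)/32\pi$ and $e^{-r}(3+3r+r^2)/192\pi$. The charge inside radius $r$ is therefore $c^3Z(s)$, with $s=\kappa r$ and
\begin{align*}
Z(s)={}&(4-3c)\left[1-e^{-s}(1+s+s^2/2)\right]\\
&-e^{-s}s^3(8-7c-cs)/16.
\end{align*}
By Gauss's law, the integral of $w$ over a disc of radius $R$ at height $z$ is
\begin{equation}
W(R,z)=\frac{c^3\kappa}{2}\,\frac{R^2}{R^2+z^2}\,\frac{Z(s)}{s}. \label{W}
\end{equation}
This vanishes as $R\to\infty$, which confirms $\bar w=0$.

The function $Z/s$ has a single maximum. To see this, note that its slope has the sign of $h=sZ'-Z$, and that
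\[
h'=\frac{s^2e^{-s}}{16}\left[(16-6c)(1+s)-(8+c)s^2+cs^3\right].
\]
By Descartes' rule the bracket has at most two positive zeros. Since $h(0)=0$ and $h(\infty)=3c-4<0$, the function $h$ rises, falls, and then rises toward a negative limit. It changes sign exactly once. So $Z/s$ climbs from zero to a maximum $M(c)$ and then falls to zero.

The factor $R^2/(R^2+z^2)$ in Eq.~(\ref{W}) never decreases with $R$ and is at most one. The total decrease of $W$ with $R$ is thus at most $c^3\kappa M/2$. That total decrease is the integral of the negative part of $w$ over the plane. With Eq.~(\ref{g}),
\begin{equation}
\Sigma[w]\ge-\tfrac12\,g\eta\,c^3\kappa M(c). \label{neg}
\end{equation}
Because $Z$ is affine in $c$, $M$ is convex. Its end values are $M(0)=0.6221$, reached at $s\approx4.5$, and $M(1)=0.2521$, reached at $s\approx3.4$. Hence $M\le0.623-0.370c$, and Eqs.~(\ref{tangent}) and (\ref{neg}) prove Eq.~(\ref{b2}).

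For Eq.~(\ref{b3}), set $c=\kappa=1$. The kernel $w$ is bounded and decays as $r^{-3}$. Take $v_s=(r^2+d^2)^{-1/2}$, which has a positive transform. For $d\ge1$, we have $\Delta\ge1/r-(r^2+1)^{-1/2}$, which is positive and also decays as $r^{-3}$. So $w\ge-C_0\Delta$ with an absolute constant $C_0$. Since $\bar\Delta\le2\pi d$, Eq.~(\ref{coul}) gives $\Sigma[\Delta]\le1/d+2\pi\eta d$. Choosing $d=(2\pi\eta)^{-1/2}$ and using Eq.~(\ref{tangent}) proves the claim. The leading coefficient $\alpha/6$ cannot be raised, because an isolated electron in a wide well at low field approaches it.

Table~\ref{tab} evaluates the bounds for GaN, with $\hbar\omega_{LO}=92$\,meV and the value $\alpha=0.49$ used in Ref.~\cite{Syed}. We compute $q_0$ with $0.19m_e$ \cite{massNote}. For $\Phi_2$ we take $g=1.1$. This is a physical input and has not been proved for these samples. It is based on Monte Carlo results for the strictly two-dimensional gas at zero field, whose peak lies only a few percent above unity at such $r_s$ \cite{Gori}. Even $g=1.5$ would leave $\lambda\ge3.9\%$ in the first row. The bound $\Phi_1$ needs no such input, and it already excludes a correction below 1\% for all $n\le2.3\times10^{12}$\,cm$^{-2}$.

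\begin{table}
\caption{\label{tab}Lower bounds on the polaron correction $\lambda$ (in percent), rounded down. The density $n$ is in units of $10^{12}$\,cm$^{-2}$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & &\multicolumn{3}{c}{Eq.~(\ref{b1})}&\multicolumn{4}{c}{Eq.~(\ref{b2}), $g=1.1$}\\
$n$&$\eta$&$\kappa$&$\Phi_1$&$\lambda\ge$&$c$&$\kappa$&$\Phi_2$&$\lambda\ge$\\ \hline
1.0&0.0218&2.0&0.329&2.68&0.75&1.20&0.598&4.88\\
2.3&0.0502&2.4&0.205&1.67&0.50&1.55&0.320&2.61\\
6.0&0.131&3.3&0.087&0.71&0.20&2.60&0.111&0.90
\end{tabular}
\end{ruledtabular}
\end{table}

We now return to the data. Syed \textit{et al.} describe their masses by $m^*=0.208m_e(1+5E/E_g)$ with $E_g=3.5$\,eV. We use this curve only as a summary of the measurements \cite{fitNote}. At their lowest density, $n\approx10^{12}$\,cm$^{-2}$, they estimate $E\approx27$\,meV, and the curve gives $m^*=0.216m_e$. Equation~(\ref{mass}) then requires
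\begin{equation}
m_b\le\frac{0.216\,m_e}{1+0.0154K+\lambda_{\min}}, \label{ceiling}
\end{equation}
where $\lambda_{\min}$ is taken from the first row of Table~\ref{tab}. No extrapolation to zero density is involved.

For the reported $K=2.5$, Eq.~(\ref{ceiling}) gives $m_b\le0.203m_e$ from the density alone and $m_b\le0.199m_e$ for $g\le1.1$. The latter limit becomes $0.203m_e$ for the two-band value $K=1$, and $0.206m_e$ for a parabolic band. Each limit inherits the uncertainty of about $0.002m_e$ in the fitted curve. With $g\le1.1$, the pair $m_b=0.208m_e$, $K=2.5$ would put the CR mass at least $0.010m_e$ above the curve it was meant to describe. That is five times the quoted error.

The same inequality limits NP once $m_b$ is given. For $g\le1.1$, the literature average $0.204m_e$ of Ref.~\cite{Syed} allows $K\le0.7$, and $0.200m_e$ allows $K\le2.1$. The experimental uncertainty shifts these numbers by about 0.6. At zero density, Eq.~(\ref{b3}) shows that the true CR intercept exceeds $m_b$ by at least $\alpha/6=8.2\%$. If $0.208m_e$ is that intercept, then $m_b\le0.193m_e$. We regard this last figure as less secure, because $\lambda$ varies with density. The quartic term in the dispersion of a single polaron \cite{Larsen} alone mimics an increase in $K$ of $3\alpha E_g/(40\hbar\omega_{LO})=1.4$ near the band edge.

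Several refinements of the model leave the conclusion intact. Penetration into the heavier AlGaN barrier adds a positive term to Eq.~(\ref{mass}), by the same double commutator as before, and so lowers the limit on $m_b$. Mass anisotropy enters the bounds only through the $f$-sum rule. For the masses $0.209m_e$ and $0.186m_e$ of Ref.~\cite{Rinke}, it multiplies the $f$-sum term by 1.025 and reduces $\Phi_2$ in the first row by 0.03. The bounds are proportional to $\alpha$, so that $\alpha=0.40$ would change the first row to 2.1\% and 3.9\%.

The result has limits. It omits terms of order $\alpha^2$ and $\alpha KE/E_g$; for a free polaron the former add about 0.6\% to the mass. It does not describe the splitting of the CR line at intermediate fields \cite{Split}, which Ref.~\cite{Syed} excluded from its fits. It is also one-sided, and so restricts $m_b$ and $K$ without fixing either. A measurement of the phonon-assisted absorption above $\hbar\omega_{LO}$ would supply $\lambda$ itself through the optical sum rule \cite{Tempere}.

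In summary, electron-electron interactions cannot screen away the polaron mass of a dilute electron layer, whatever their strength and whatever the confinement. In AlGaN/GaN at $10^{12}$\,cm$^{-2}$ at least 2.6\% survives, and at least 4.8\% for $g\le1.1$. At the reported NP, the bare band edge mass of GaN is then at most $0.203m_e$ and $0.199m_e$, respectively.

\begin{thebibliography}{99}
\bibitem{degNote} If $|1\rangle$ is degenerate with other states, the diagonal shifts computed here give the center of the line, weighted by oscillator strength. If the ground state is degenerate, $|0\rangle$ is the state selected by the perturbation. The bounds hold for every ground state.
\bibitem{massNote} This gives $q_0^2=4.59\times10^{13}$\,cm$^{-2}$. A larger $m_b$ lowers $\eta$ and strengthens both bounds. A smaller one already satisfies every limit that we quote.
\bibitem{fitNote} Individual samples scatter about the curve. Reference~\cite{Split} quotes $0.22m_e$ at $1.14\times10^{12}$\,cm$^{-2}$, and the value $0.228m_e$ at $2.3\times10^{12}$\,cm$^{-2}$ in Ref.~\cite{Syed} lies about 2\% above the curve. The limits on $m_b$ scale with the adopted $m^*$. The bounds on $\lambda$ do not depend on it.
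\end{thebibliography}

\end{document}
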